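\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\scI{\mathscr{I}}
\def\eps{\varepsilon}
\def\supp{\mathop{\rm supp}}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Non-perturbative S-matrix for light scalar fields in global de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct asymptotic states and an S-matrix for interacting scalar fields in global de Sitter space without using perturbation theory. The inputs are locality, de Sitter invariance, the Reeh-Schlieder property and the K\"all\'en-Lehmann representation. Any spectral weight in the complementary series gives rise to commuting self-adjoint fields on each conformal boundary. The overlaps of the resulting in- and out-states are finite at any coupling and for all masses in this range. They are de Sitter invariant, transform correctly under CPT, and require no choice of interpolating field. The construction applies to the weakly coupled $P(\phi)_2$ model. Unitarity is equivalent to the equality of the in- and out-spaces; we prove it in a solvable model with non-trivial scattering, but not in general. We also show that the restriction to light fields is necessary: a normalizable scalar particle with $M^2\ell^2>(D-1)^2/4$ is always free.
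\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Scattering amplitudes in Minkowski space are usually computed in perturbation theory, but they do not owe their existence to it. The Haag-Ruelle theorem \cite{HR} builds in- and out-states from locality and the mass spectrum, and so identifies the object that the perturbative series approximates. A result of this kind is at least as desirable in de Sitter space (dS), where perturbation theory develops secular terms at late times.

The closest earlier work is that of Marolf, Morrison and Srednicki \cite{MMS}, who defined an S-matrix for massive scalars in global dS as a formal series in the coupling. Its coefficients contain logarithmic divergences from self-energy insertions, and the definition fails for certain exceptional masses. Unitarity follows from an assumed completeness of the asymptotic states and was checked to second order. These authors closed by asking whether light fields, whose poles remain real, might admit a finite S-matrix built on normalizable states. They also suggested that heavy fields admit none beyond perturbation theory.

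Later de Sitter S-matrices \cite{MP,DP,TZ} are likewise evaluated order by order. Non-perturbative work has concentrated on spectral decompositions and their positivity \cite{BM,Hollands,boot,KL}. Late-time operators are well understood for free fields \cite{SS}, and an inversion formula for them has been proposed in interacting theories, with emphasis on the principal series \cite{SV}. We know of no earlier proof that multi-particle asymptotic states exist in an interacting theory on dS.

In this work we answer both questions of \cite{MMS}. Call a mass $M$ \emph{light} if $0<M^2\ell^2<(D-1)^2/4$ and \emph{heavy} if $M^2\ell^2>(D-1)^2/4$, where $\ell$ is the de Sitter radius and $D\ge2$ the spacetime dimension. We show that every light part of the exact spectrum yields asymptotic fields, normalizable asymptotic states and a finite S-matrix (Theorem 1 and Lemma 1). No small coupling, generic mass or isolated pole is needed. We then show that a heavy particle cannot scatter if it exists as a normalizable state (Theorem 2).

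One might expect the first result to fail for three reasons:
\begin{enumerate}[i)]
\item There is no conserved positive energy with which to isolate one-particle states or control products of operators.
\item Particles of every mass were found to decay in \cite{MMS}.
\item Late-time correlators are not Gaussian, so the asymptotic fields cannot be free.
\end{enumerate}
We deal with (ii) and (iii) by retaining only the slower of the two falloffs of a light field. Its coefficients at different boundary points commute, and they need not be Gaussian. Keeping both falloffs, as the ladder operators of \cite{MMS} do, turns out to be incompatible with scattering at the non-perturbative level (Lemma 3).

For (i) we use the fact that the boundaries are spacelike. Divide one of them into cells of size $r$. The vector created by a light field in one cell has a squared norm much smaller than the volume of the cell. The sum of these squared norms therefore vanishes as $r\to0$, and we will see that this sum controls all errors from operator ordering. Only the two-point function has to be estimated.

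Several of our tools are borrowed. Defining asymptotic fields through operators that commute with them is Buchholz's method for massless particles \cite{Buchholz}. Our cell-by-cell estimates are modeled on Lindeberg's proof of the central limit theorem \cite{Lindeberg} and on quantum central limit theorems \cite{GVV}. Theorem 2 is a relative of the Jost-Schroer theorem \cite{SW} and of the triviality theorem of \cite{BBS}.

Two limitations should be stated at the outset. As in \cite{MMS}, and as in Minkowski space, unitarity requires a completeness property that we do not derive in general. Also, our basic states are coherent states. States of definite particle number are their derivatives, and we prove that these exist in general only at the one-particle level.

We state our assumptions in \S\ref{sec:prelims}, construct the asymptotic states in \S\ref{sec:states}, and derive the properties of the S-matrix in \S\ref{sec:S}. Examples follow in \S\ref{sec:examples}. Heavy fields are treated in \S\ref{sec:heavy} and appendix \ref{app:clt}, and \S\ref{sec:disc} lists open issues.

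\section{Preliminaries}
\label{sec:prelims}

\subsection{de Sitter geometry}

Set $\ell=1$ and $d=D-1$. The global metric is
\begin{equation}
ds^2=\frac{-d\tau^2+d\Omega_d^2}{\cos^2\tau},\qquad |\tau|<\pi/2 .
\end{equation}
The group $G=SO_0(D,1)$ acts by conformal maps on the boundary spheres $\scI^\pm$ at $\tau=\pm\pi/2$. A \emph{ball} $B\subset S^d$ is an open geodesic ball with some center $n$ and radius $r<\pi$. To it we associate the regions
\begin{equation}
O^\pm(B)=\{(\tau,m):\ {\rm dist}(m,n)+\pi/2\mp\tau<r\}.
\end{equation}
The region $O^+(B)$ is the interior of the future light cone of a point, and it ends on $B\subset\scI^+$. Disjoint balls give disjoint cones. Since each cone contains its own future, disjoint cones are spacelike separated.

A \emph{static patch} $\cW$ is an image under $G$ of $\{{\rm dist}(m,n)<\pi/2-|\tau|\}$, and $\cW'$ denotes the opposite patch. The \emph{shadow} of a compact set is the part of $\scI^+$ in its causal future. The shadow of a compact subset of $\cW$ avoids a neighborhood of the future endpoint of $\cW'$.

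We also use Poincar\'e charts, $ds^2=(-dy^2+dx^2)/y^2$, with $\scI^+$ at $y=0$. Any ball becomes a Euclidean ball $|x-x_0|<r$ in a suitable chart, and then $O^+(B)=\{|x-x_0|+y<r\}$.

\subsection{Interacting fields}

We consider a theory on a Hilbert space $\cH$ with a continuous unitary representation $U$ of $G$ and an invariant unit vector $\Omega$. Inner products are linear in the second argument. Let $\cA(O)$ be the von Neumann algebra of bounded operators localized in an open region $O$. A prime denotes the commutant. Let $\cK(O)$ be the closure of the real space $\{A\Omega: A=A^*\in\cA(O)\}$. We assume the following.
\begin{enumerate}[({A}1)]
\item {\bf Locality and covariance:} $\cA(O)$ increases with $O$, algebras of spacelike separated regions commute, and $U(g)\cA(O)U(g)^{-1}=\cA(gO)$.

\item {\bf Reeh-Schlieder property:} $\cA(O)\Omega$ is dense in $\cH$ for every non-empty $O$.

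\item {\bf Scalar fields:} A real scalar field $\phi$, elementary or composite, defines a covariant vector-valued distribution $\Phi(h)=\phi(h)\Omega$ orthogonal to $\Omega$. For real $h$ supported in $O$ we have $\Phi(h)\in\cK(O)$. The two-point function has the K\"all\'en-Lehmann form $\int_0^\infty d\rho(M^2)\,W_{M}$, where $\rho\geq0$ and $W_M$ is the free Hartle-Hawking two-point function \cite{BM,Hollands,KL}.

\item {\bf Hartle-Hawking condition:} $\Omega$ is the only invariant state, and the modular group of $(\cA(\cW),\Omega)$ is the group of boosts preserving $\cW$.
\end{enumerate}
The localization in (A3) holds whenever $\phi(h)$ is self-adjoint and affiliated with $\cA(O)$, meaning that its bounded functions lie in $\cA(O)$. Assumption (A4) expresses thermality in the static patch and is used only for heavy fields and Lemma 3. Property (A2) follows from (A1), thermality and weak additivity \cite{BB}.

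We work near $\scI^+$ unless stated otherwise, and abbreviate $\cA(B)=\cA(O^+(B))$ and $\cK(B)=\cK(O^+(B))$. Every ball $B$ is disjoint from some other ball $B'$. Since $\cA(B')$ commutes with $\cA(B)$ and $\cA(B')\Omega$ is dense, we obtain two facts that will be used repeatedly:
\begin{itemize}
\item an operator in $\cA(B)$ is determined by its action on $\Omega$;
\item a bounded sequence in $\cA(B)$ converges strongly if it converges on $\Omega$.
\end{itemize}

By (A3), the closed span $\cH_\phi$ of the vectors $\Phi(h)$ is a direct integral of free one-particle spaces,
\begin{equation}
\label{eq:KL}
\cH_\phi=\int^\oplus d\rho(M^2)\,\cH_M,\qquad \Phi(h)=\{\Phi_M(h)\},\qquad \Phi(\Box h)=M^2\Phi(h).
\end{equation}
Here $\Phi_M(x)$ is a free field acting on its vacuum, and in the last equation $M^2$ is the self-adjoint multiplication operator.

For a light mass write $M^2=\Delta(d-\Delta)$ with $0<\Delta<d/2$; the weight of \cite{MMS} is $\sigma=-\Delta$. The coefficient of the slow falloff is
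\begin{equation}
\cO^\pm_\Delta(f)=\lim_{\tau\to\pm\pi/2}(\cos\tau)^{-\Delta}\int_{S^d}f(n)\,\Phi_M(\tau,n).
\end{equation}
These vectors span $\cH_M$ and transform as a conformal primary of dimension $\Delta$. The asymptotics of the free mode functions give, for real $f$,
\begin{align}
\|\cO^\pm_\Delta(f)\|^2&=\frac{\Gamma(\Delta)\Gamma(\frac d2-\Delta)}{4\pi^{d/2+1}}\iint\frac{f(n)f(n')}{|n-n'|^{2\Delta}},\label{eq:norm}\\
\cO^-_\Delta(f(-\,\cdot))&=e^{-i\pi\Delta}\,\cO^+_\Delta(f).\label{eq:phase}
\end{align}

\section{Asymptotic states}
\label{sec:states}

\subsection{General formalism}

Our states will be labeled by one-particle data. An \emph{out-profile} is a real-linear map $\psi$ from real smooth functions on $\scI^+$ to vectors orthogonal to $\Omega$, with two properties:
\begin{enumerate}[(P1)]
\item $\psi(f)\in\cK(B)$ whenever $\supp f\subset B$.
\item There are $c,\gamma>0$ such that $\|\psi(f)\|\le c\,r^{d/2+\gamma}\sup|f|$ whenever $f$ is supported in a ball of radius $r$.
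\end{enumerate}
In-profiles are defined in the same way at $\scI^-$. Profiles form a real vector space. They can be multiplied by smooth functions, $(\chi\psi)(f)=\psi(\chi f)$, and $G$ acts on them by $\psi^g(f)=U(g)\psi(f\circ g)$. A profile is a vector-valued distribution, and its support has the usual meaning.

A \emph{cover at scale $r$} consists of balls $B_j$ of radius $r$, centered on a maximal $r/2$-separated set, with a smooth partition of unity $\chi_j\ge0$ supported in them. There are $O(r^{-d})$ balls, and each meets a bounded number of others. They can therefore be divided into a bounded number of layers of mutually disjoint balls. Products over $j$ are always ordered layer by layer.

\medskip\noindent{\bf Theorem 1.} {\it Assume (A1) and (A2). There is exactly one assignment of self-adjoint operators $Z(\psi)$ to out-profiles such that $W(\psi)=e^{iZ(\psi)}$ satisfies:
\begin{enumerate}
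\item $W(\psi)W(\psi')=W(\psi+\psi')$, and $Z(s\psi)=sZ(\psi)$ for real $s$;
\item $W(\psi)\in\cA(B)$ whenever $\supp\psi\subset B$;
\item $Z(\psi)\Omega=\psi(1)$.
\end{enumerate}
Moreover, take a cover at small scale $r$, and let $X_j$ be any self-adjoint operators affiliated with $\cA(B_j)$ such that $\|X_j\Omega-\psi(\chi_j)\|\le r^{d+2\gamma}$. Then}
\begin{equation}
\label{eq:product}
\Big\|W(\psi)\Omega-\prod_j e^{iX_j}\,\Omega\Big\|\le {\rm const}\cdot r^\gamma .
\end{equation}

The same holds at $\scI^-$. The vectors $W_\pm(\psi)\Omega$ are our asymptotic states. Before proving the theorem we show that light fields supply profiles.

\subsection{One-particle states}
\label{sec:one}

{\bf Lemma 1.} {\it Assume (A3). Let $b(M^2)$ be a real bounded Borel function with compact support in $(0,d^2/4)$. Then $\psi_b(f)=\{b(M^2)\,\cO^+_\Delta(f)\}\in\cH_\phi$ is an out-profile. If $\supp f\subset B$, then $\psi_b(f)$ is a limit of vectors $\Phi(h)$ with $h$ real and supported in $O^+(B)$.}

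\medskip
Property (P2) follows from \eqref{eq:norm}, which is $O(r^{2d-2\Delta})$. We may take $\gamma=d/2-\Delta_{\max}$, where $\Delta_{\max}$ is the largest dimension in the support of $b$.

The issue is (P1), since projecting onto a range of masses is not a local operation. We will extract the projection from a resolvent, much as the LSZ formula extracts a residue.

Work in a Poincar\'e chart containing $\overline B$. For real $f\in C_c^\infty(B)$ and $\Re\nu>-1/2$, define
\begin{equation}
\label{eq:w}
w_\nu=y^{d/2+\nu}\,\frac{\Gamma(1+\nu)}{\sqrt\pi\,\Gamma(\nu+\frac12)}\int_{-1}^1dt\,(1-t^2)^{\nu-1/2}\cos\big(ty\sqrt{-\nabla_x^2}\big)f .
\end{equation}
This is Poisson's integral for the Bessel function $J_\nu$. Thus $w_\nu$ solves $\Box w_\nu=(d^2/4-\nu^2)w_\nu$ and behaves as $y^{d/2+\nu}f$ near $y=0$. It is holomorphic in $\nu$. By finite propagation speed it is supported within distance $y$ of $\supp f$.

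Choose a smooth cutoff $q(y)$, equal to $1$ near $y=0$, such that $qw_\nu$ is supported in $O^+(B)$. Then
\begin{equation}
h_\nu=(\Box-d^2/4+\nu^2)(qw_\nu)
\end{equation}
is a test function with compact support in $O^+(B)$. For $\nu=d/2-\Delta$, Green's formula reduces $\Phi_M(h_\nu)$ to a Klein-Gordon product at $y=0$, with the result
\begin{equation}
\label{eq:green}
\Phi_M(h_\nu)=2\nu\,\cO^+_\Delta(f).
\end{equation}
Here $f$ refers to the flat boundary metric. Passing to the round metric multiplies it by a smooth positive function.

Consider the vector
\begin{equation}
\Psi(\nu)=(M^2-d^2/4+\nu^2)^{-1}\Phi(h_\nu).
\end{equation}
It is holomorphic on the half-plane $\Re\nu>0$ with the segment $(0,d/2]$ removed.

For real $\nu>d/2$ this vector is localized in $O^+(B)$. To see this, split $qw_\nu$ smoothly into cells of size $2^{-k}$ at $y\sim2^{-k}$. There are $O(2^{kd})$ cells for each $k$. An isometry maps each cell to a fixed compact set, on which the function and all its derivatives are $O(2^{-k(d/2+\nu)})$. Since $U$ is unitary, the series for $\Phi(qw_\nu)$ converges absolutely. So does the series obtained by applying $\Box$ to each piece. As $M^2$ is closed, \eqref{eq:KL} gives $\Psi(\nu)=\Phi(qw_\nu)$.

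Now let $\zeta$ be any vector with $\Re\ip{\zeta}{\Phi(h)}=0$ for all real $h$ supported in $O^+(B)$. Denote its components in \eqref{eq:KL} by $\zeta_M$, and put $F_M(h)=\ip{\zeta_M}{\Phi_M(h)}+\ip{\Phi_M(\bar h)}{\zeta_M}$. The holomorphic function
\begin{equation}
\label{eq:F}
F(\nu)=\ip{\zeta}{\Psi(\nu)}+\ip{\Psi(\bar\nu)}{\zeta}=\int d\rho(M^2)\,\frac{F_M(h_\nu)}{M^2-d^2/4+\nu^2}
\end{equation}
vanishes for real $\nu>d/2$, and hence vanishes identically.

Fix a compact interval of light masses, and set $\nu_M=(d^2/4-M^2)^{1/2}$. Masses outside a neighborhood of the interval contribute a function that is holomorphic across it. For the remaining masses, replacing $h_\nu$ by $h_{\nu_M}$ also changes \eqref{eq:F} by such a function. The Cauchy transform of the measure $F_M(h_{\nu_M})\,d\rho$ is therefore holomorphic across the interval. By Stieltjes inversion, the measure vanishes there.

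By \eqref{eq:green}, $\Re\ip{\zeta_M}{\cO^+_\Delta(f)}=0$ for $\rho$-almost every light mass. Using a countable dense set of functions $f$, this holds simultaneously for all $f\in C_c^\infty(B)$. The choice of boundary metric is then immaterial, and $\Re\ip{\zeta}{\psi_b(f)}=0$. Since $\zeta$ was arbitrary, Lemma 1 follows.

We record one more consequence for later use. Suppose $\rho$ has an atom at a heavy mass, $M^2=d^2/4+\mu^2$, and let $E$ project onto the corresponding subspace of $\cH_\phi$. Multiply \eqref{eq:F} by $\nu^2+\mu^2$, set $\nu=i\mu+t$, and let $t\to0^+$. Dominated convergence gives $F_M(h_{i\mu})=0$. Hence
\begin{equation}
\label{eq:heavyloc}
E\Phi(\Re h_{i\mu})\in\cK(B),\qquad E\Phi(\Im h_{i\mu})\in\cK(B).
\end{equation}

\subsection{Products of local unitaries}
\label{sec:circuits}

Let $0<\eps\le1$. An \emph{$\eps$-gate} for a vector $\xi$ with $\|\xi\|\le\eps$ is a self-adjoint $x\in\cA(B)$ such that
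\begin{equation}
\label{eq:gate}
\|x\|\le\pi,\qquad\|x\Omega\|\le2\eps,\qquad|\ip{\Omega}{V(x\Omega-\xi)}|\le5\eps^2\|V\|\quad\text{for all }V\in\cA(B)'.
\end{equation}
If $x$ is a gate for $\xi$ and $|s|\le1$, then $sx$ is a gate for $s\xi$.

Every $\xi\in\cK(B)$ with $\|\xi\|\le\eps$ has a gate. Take any self-adjoint $X$ affiliated with $\cA(B)$ with $\|X\Omega-\xi\|\le\eps^2$, and let $x$ be $X$ reduced modulo $2\pi$ to $(-\pi,\pi]$. Then $e^{ix}=e^{iX}$, $|x|\le|X|$ and $|X-x|\le X^2$. Since $V$ commutes with $X$,
\begin{equation}
|\ip{\Omega}{V(X-x)\Omega}|\le\|V\|\,\ip{\Omega}{|X-x|\,\Omega}\le4\eps^2\|V\|,
\end{equation}
which proves \eqref{eq:gate}.

A \emph{circuit} is an ordered product $\cU(s)=\prod_{a=1}^Nu_a$, where $u_a=e^{isx_a}$ and $x_a\in\cA(B_a)$ is an $\eps$-gate for $\xi_a$. We say it has complexity $\kappa$ if each ball meets at most $\kappa$ others and the list splits into at most $\kappa$ consecutive layers of disjoint balls. Write $\xi=\sum_a\xi_a$.

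\medskip\noindent{\bf Lemma 2.} {\it Let $C$ commute with every $\cA(B_a)$, with $\|C\|\le1$. For $0\le s\le1$,}
\begin{equation}
\label{eq:master}
\Big|\frac{d}{ds}\ip{\Omega}{C\,\cU(s)\Omega}-i\ip{\Omega}{C\,\cU(s)\xi}\Big|\le c(\kappa)\,N\eps^2 .
\end{equation}

The derivative equals $i\sum_a\ip{\Omega}{C\,\cU_{<a}\,x_a\,\cU_{\ge a}\Omega}$. Fix $a$. Let $R$ be the product of $u_a$ and all later gates that can be reached from it by a chain of overlapping balls with increasing labels. Let $L$ be the product of the earlier gates reached by decreasing chains. Each step of a chain changes layer, so $L$ and $R$ contain a bounded number of gates. Therefore
\begin{equation}
\label{eq:LR}
L^*\Omega=\Omega+O(\eps),\qquad R\Omega=\Omega+O(\eps).
\end{equation}
By construction, the gates of $R$ can be commuted to the far right and those of $L$ to the far left. This gives $\cU=LVR$ and $\cU_{<a}x_a\cU_{\ge a}=LVx_aR$, where the product $V$ of the remaining gates commutes with $\cA(B_a)$.

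The same factorization shows that deleting one gate from a circuit changes its action on $\Omega$ by $O(\eps)$. Indeed the change has norm $\|(u_a-1)R\Omega\|$, where $R$ now omits $u_a$, and \eqref{eq:LR} applies. Applying this a bounded number of times to the adjoint circuit gives
\begin{equation}
\label{eq:delete}
\|(\cU-V)^*\Omega\|=O(\eps).
\end{equation}
The $a$th term of the derivative is now $i$ times
\begin{align}
\ip{L^*\Omega}{CVx_aR\Omega}&=\ip{\Omega}{CVx_a\Omega}+O(\eps^2)\nonumber\\
&=\ip{\Omega}{CV\xi_a}+O(\eps^2)\nonumber\\
&=\ip{\Omega}{C\,\cU\xi_a}+O(\eps^2).
\end{align}
In the first line we used \eqref{eq:LR}. Each term with one correction is $O(\eps^2)$ because $x_a$ commutes with $CV$ and can be made to act on $\Omega$. The term with two corrections is $O(\eps^2)$ because $\|x_a\|\le\pi$. The second line is \eqref{eq:gate} and the third is \eqref{eq:delete}. Summing over $a$ proves Lemma 2.

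\subsection{Proof of Theorem 1}

Take a cover at scale $r$, and gates for the vectors $\psi(\chi_j)$ with $\eps$ a fixed multiple of $r^{d/2+\gamma}$. Denote any resulting circuit at $s=1$ by $\cU_r(\psi)$. Its vectors sum to $\psi(1)$, and $N\eps^2=O(r^{2\gamma})$. Its adjoint is a circuit for $-\psi$.

Let $\cU$ be a product of a fixed number of such circuits, with scales between $r/2$ and $r$. Its complexity is bounded independently of $r$. If its vectors sum to zero, Lemma 2 with $C=1$ gives
\begin{equation}
\label{eq:zero}
\|\cU\Omega-\Omega\|^2=2-2\Re\ip{\Omega}{\cU\Omega}=O(r^{2\gamma}).
\end{equation}

{\bf Convergence.} Apply \eqref{eq:zero} to $\cU_r(\psi)^*\cU_{r'}(\psi)$ with $r/2\le r'\le r$, and sum over dyadic scales. This shows that $\cU_r(\psi)\Omega$ converges with error $O(r^\gamma)$, to a limit independent of the covers and gates.

If $\supp\psi\subset B$, choose $x_j=0$ for the balls that miss the support. Then $\cU_r(\psi)\in\cA(B)$ for small $r$. Hence $\cU_r(\psi)$ and its adjoint converge strongly, and the limit $W(\psi)\in\cA(B)$ is unitary.

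{\bf Additivity.} Let $\psi$ and $\psi'$ be supported in the same ball $B$. By \eqref{eq:zero}, the operator $W(\psi)W(\psi')W(\psi+\psi')^*\in\cA(B)$ fixes $\Omega$, so it equals $1$.

Any two sufficiently small balls lie in a common ball. For a fixed fine partition of unity, the operators $W(\chi_k\psi)$ thus commute for all $k$ and $\psi$. We define $W(\psi)=\prod_kW(\chi_k\psi)$ for general $\psi$. This is additive and agrees with the previous definition when both apply. By \eqref{eq:zero}, it also satisfies $W(\psi)\Omega=\lim\cU_r(\psi)\Omega$. This proves \eqref{eq:product}.

{\bf The generator.} Let $\supp\psi\subset B$ and take $C\in\cA(B')$, with $B'$ disjoint from $B$. For $0\le s\le1$, the circuits $\cU_r(s)$ converge strongly to $W(s\psi)$. Integrate \eqref{eq:master} and let $r\to0$. Since the vectors $C^*\Omega$ are dense, we obtain the weak identity
\begin{equation}
(W(s\psi)-1)\Omega=i\int_0^sdt\;W(t\psi)\,\psi(1).
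\end{equation}
The group $s\mapsto W(s\psi)$ is thus continuous on $\Omega$, and hence strongly continuous. Stone's theorem provides $Z(\psi)$, and differentiation at $s=0$ gives $Z(\psi)\Omega=\psi(1)$. The general case follows by multiplying the commuting groups $W(s\chi_k\psi)$.

{\bf Uniqueness.} Suppose $\tilde Z$ also has properties 1--3. The operators $X_j=\tilde Z(\chi_j\psi)$ are admissible in \eqref{eq:product} for every $r$, and $\prod_je^{iX_j}=\tilde W(\psi)$. Hence $\tilde W(\psi)\Omega=W(\psi)\Omega$. The operators then agree for profiles supported in a ball, and by additivity for all profiles. This completes the proof.

\section{The S-matrix}
\label{sec:S}

Let $\cH_\pm$ be the closed span of the states $W_\pm(\psi)\Omega$, and $\Pi_\pm$ the projector onto it. The S-matrix is the map $S=\Pi_+|_{\cH_-}$ that expands in-states in out-states. For an out-profile $\psi$ and an in-profile $\psi'$, its matrix element is
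\begin{equation}
\label{eq:S}
S(\psi,\psi')=\ip{W_+(\psi)\Omega}{W_-(\psi')\Omega}.
\end{equation}
By Lemma 1, the operators $X_j$ in \eqref{eq:product} may be taken to be smeared bulk fields $\phi(h_j)$ when these are self-adjoint and affiliated with the local algebras. Then \eqref{eq:S} is a limit of ordinary vacuum expectation values, with error $O(r^\gamma)$.

For a particle of definite light mass, take $b$ to be the indicator function of an atom of $\rho$, and write $Z_+(f)=Z_+(f\psi_b)$. This is a commuting conformal primary field of dimension $\Delta$. By the Bochner-Minlos theorem, $\ip{\Omega}{e^{iZ_+(f)}\Omega}$ is the characteristic functional of a conformally invariant probability measure on distributions on $\scI^+$.

Whenever the required moments exist, $Z_+(f_1)\cdots Z_+(f_n)\Omega$ is normalizable, symmetric and transforms as a tensor product, as demanded of multi-particle states in \cite{MMS}. In that case \eqref{eq:S} generates the multi-particle amplitudes.

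The S-matrix has the following properties.
\begin{enumerate}
\item {\bf Finiteness:} We have $|S(\psi,\psi')|\le1$ and $S(0,0)=1$. Theorem 1 and the spectral theorem give
\begin{equation}
\|W_\pm(\psi_1)\Omega-W_\pm(\psi_2)\Omega\|\le\|\psi_1(1)-\psi_2(1)\|.
\end{equation}
So the amplitudes depend only on the one-particle vectors $\psi(1)$ and $\psi'(1)$, and do so continuously. There are no secular divergences and no exceptional light masses.

\item {\bf de Sitter invariance:} Uniqueness in Theorem 1 implies $U(g)Z_\pm(\psi)U(g)^{-1}=Z_\pm(\psi^g)$. Hence $S(\psi^g,\psi'^g)=S(\psi,\psi')$.

\item {\bf CPT:} Suppose an antiunitary $\Theta$ fixes $\Omega$ and implements a time-reversing isometry on the local algebras. It maps each profile $\psi$ to a profile $\psi^\Theta$ on the opposite boundary. Uniqueness gives $\Theta Z_\pm(\psi)\Theta^{-1}=Z_\mp(\psi^\Theta)$, and so
\begin{equation}
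S(\psi,\psi')=S(-\psi'^\Theta,-\psi^\Theta).
\end{equation}

\item {\bf Field redefinitions:} The definitions of profiles, of $Z_\pm$ and of $S$ refer only to the local algebras and $\Omega$. They are therefore unchanged by any redefinition of fields that preserves these algebras, whether or not it is perturbative.

\item {\bf Stability of light particles:} Since $\psi(1)$ is the derivative of $-iW_\pm(s\psi)\Omega$ at $s=0$, the whole light subspace of $\cH_\phi$ lies in $\cH_+\cap\cH_-$. By \eqref{eq:phase}, a one-particle in-state is the antipodal one-particle out-state times $e^{-i\pi\Delta}$. It has no overlap with any out-state orthogonal to the one-particle states.

\item {\bf Unitarity:} For a normalized $\zeta\in\cH_-$ and an orthonormal basis $e_A$ of $\cH_+$,
\begin{equation}
\label{eq:opt}
\sum_A|\ip{e_A}{\zeta}|^2=1-\|(1-\Pi_+)\zeta\|^2 .
\end{equation}
Thus $S$ is always a contraction, and it is unitary precisely when $\cH_+=\cH_-$. This follows from the condition $\cH_\pm=\cH$ assumed in \cite{MMS}, but is weaker.
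\end{enumerate}

\section{Examples with light fields}
\label{sec:examples}

\subsection{The $P(\phi)_2$ model}

The presence of light spectrum can be detected on the Euclidean sphere. Let $G_E$ be the connected two-point function on $S^D$. Let $k$ be a real test function in an open hemisphere and $\tilde k$ its mirror image. Then
\begin{equation}
G_E(\tilde k,k)=\int d\rho\;g_M,\qquad G_E(\tilde k,\nabla^2k)=\int d\rho\;M^2g_M,
\end{equation}
where the free-field value $g_M$ is non-negative by reflection positivity. So $\rho$ has weight in the light range whenever, for some $k$,
\begin{equation}
\label{eq:crit}
G_E(\tilde k,\nabla^2k)<\frac{d^2}{4}\,G_E(\tilde k,k).
\end{equation}

Consider a scalar of mass $m$ in $D=2$ with interaction $\lambda:\!P(\phi)\!:$, where $\lambda\ge0$ and $P$ is a polynomial bounded below. This theory was constructed from its functional integral on $S^2$ in \cite{FHN,BJM}. It satisfies (A1) and (A2), and the algebras of diamonds based on $\tau=0$ are generated by the time-zero canonical fields \cite{BJM,JM}.

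Its Euclidean two-point function is rotation invariant and reflection positive. It therefore continues to an invariant positive definite kernel on the complex domain swept out by the hemisphere under $G$. Every such kernel is a positive superposition of free kernels \cite{NO}. This gives \eqref{eq:KL} and defines $\Phi(h)$. For real $h$, this vector is a limit of real superpositions of time-zero vectors, transported by $U(g)$ into any given neighborhood of $\supp h$. So (A3) holds.

At $\lambda=0$ the ratio $G_E(\tilde k,\nabla^2k)/G_E(\tilde k,k)$ equals $m^2$. By Nelson's estimate \cite{Simon}, the density of the interacting measure with respect to the free one tends to $1$ in every $L^p$, $p<\infty$, as $\lambda\to0$. The ratio is thus continuous at $\lambda=0$.

We conclude that for $0<m^2\ell^2<1/4$ and sufficiently small $\lambda$, inequality \eqref{eq:crit} holds. The model then has non-zero asymptotic fields and the exact S-matrix \eqref{eq:S}. We did not need to know that the free pole survives as an isolated pole.

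\subsection{A unitary S-matrix with a pair phase}

A solvable example is the massless compact scalar $\varphi\sim\varphi+2\pi/\beta$ in $D=2$, which is the bosonized Thirring model. We use the sector of zero winding, where the momentum of the zero mode is $\beta Q$ with $Q\in\mathbb Z$. By conformal invariance, the theory on dS is the theory on the cylinder restricted to $|\tau|<\pi/2$. The algebra of $O^\pm(B)$ is that of Cauchy data on $B$ at $\tau=\pm\pi/2$.

The vertex operator $\cV=\,:\!e^{i\beta\varphi}\!:$ has charge $Q=1$ and dimension $\Delta=\beta^2/4\pi$. Its equal-time two-point function is $|n-n'|^{-2\Delta}$. For $\Delta<1/2$, the smeared operators $\cV(\pm\pi/2,f)$ are multiplication operators in the Schr\"odinger representation on the respective slices. Their real and imaginary parts, acting on $\Omega$, satisfy (P1) and (P2). By \eqref{eq:product} they are the corresponding asymptotic fields. These fields are not Gaussian.

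The translation $(\tau,n)\mapsto(\tau+\pi,-n)$ of the cylinder carries $\scI^-$ to $\scI^+$. It is implemented by $e^{i\pi(H+P)}$, where $H$ and $P$ are the cylinder energy and momentum. We have $H+P=\Delta Q^2+2N$, with $N$ the integer level of one set of oscillators. The translation is therefore
\begin{equation}
\mathcal T=e^{i\pi\Delta Q^2}.
\end{equation}
Since $\mathcal T$ maps in-profiles onto out-profiles, uniqueness gives $\mathcal T\cH_-=\cH_+$. On the other hand, $e^{i\alpha Q}$ preserves $\Omega$ and every local algebra, so it preserves $\cH_-$. The same is then true of $\mathcal T$, which is a function of $Q$. Hence $\cH_+=\cH_-$, and $S$ is exactly unitary.

An in-state of charge $Q$ equals the antipodal out-state times $e^{-i\pi\Delta Q^2}$. For $Q=1$ this is \eqref{eq:phase}. Two particles of equal charge acquire a further scattering phase $e^{-2\pi i\Delta}$ beyond their one-particle phases.

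\section{Heavy fields}
\label{sec:heavy}

A normalizable particle multiplet in $\cH_\phi$ is the same thing as an atom of $\rho$. Let $E$ project onto such a multiplet $\cH_1$, of any positive mass, and write $\xi_h=E\Phi(h)$. As $h$ ranges over real test functions, these vectors are dense in $\cH_1$.

By a \emph{canonical out-field} we mean a family of self-adjoint operators $\phi_+(h)$, with $\phi_+(sh)=s\phi_+(h)$, such that
\begin{equation}
\label{eq:weyl}
e^{i\phi_+(h)}e^{i\phi_+(h')}=e^{-i\Im\ip{\xi_h}{\xi_{h'}}}e^{i\phi_+(h+h')},\qquad\phi_+(h)\Omega=\xi_h,
\end{equation}
and such that $e^{i\phi_+(h)}\in\cA(B)$ whenever the shadow of $\supp h$ lies in $B$. Canonical in-fields are defined similarly. Such fields contain both falloffs. They are what LSZ ladder operators would provide if their limits existed as operators with the free commutation relations.

\medskip\noindent{\bf Lemma 3.} {\it Assume (A1)--(A4). A canonical out-field is unique, has $\Omega$ as its Fock vacuum, and satisfies $e^{i\phi_+(h)}\in\cA(\cW)$ whenever $\supp h\subset\cW$. If a canonical in-field also exists, the two coincide.}

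\medskip
{\bf Fock vacuum.} Put $\xi=\xi_h$, $W_s=e^{is\phi_+(h)}$ and $p(s)=\ip{\Omega}{W_s\Omega}$. Differentiating the Weyl relations gives
\begin{equation}
\label{eq:stein}
\ip{\xi'}{W_s\Omega}-\ip{\Omega}{W_s\xi'}=-2s\,\Im\ip{\xi'}{\xi}\;p(s)
\end{equation}
for $\xi'=\xi_{h'}$, and by continuity for all $\xi'\in\cH_1$. Setting $\xi'=i\xi$ yields $p'=-s\|\xi\|^2p$. So $p$ is Gaussian, and the field generates from $\Omega$ the Fock space $\cF$ over $\cH_1$.

{\bf Uniqueness.} Let $\cM$ be a von Neumann algebra with $\cM'\Omega$ dense. Let $Z$ be self-adjoint, affiliated with $\cM$ and Gaussian in $\Omega$, with $Z\Omega=\xi$. For $C\in\cM'$,
\begin{equation}
\label{eq:unique}
\ip{Z^{n+1}\Omega}{C\Omega}=\ip{Z^n\Omega}{C\xi}.
\end{equation}
By induction, $\xi$ and $\cM$ determine every $Z^n\Omega$. They thus determine $e^{isZ}\Omega$, and hence $Z$. Taking $\cM=\cA(B)$ and using a partition of unity proves uniqueness. It follows that $\phi_+$ is covariant, so $U(g)$ acts on $\cF$ by second quantization.

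{\bf Localization.} Let $\supp h\subset\cW$ and $A=e^{i\phi_+(h)}$. Let $T_\cW$ be the Tomita operator of $\cA(\cW)$, which is the closure of $X\Omega\mapsto X^*\Omega$. Its domain is that of $\delta^{1/2}$, where $\delta$ is the modular operator \cite{BR}.

By (A3), $\Phi(h)$ lies in this domain. By (A4), $\delta$ is a function of the boost generator, so it commutes with $E$ and is second quantized on $\cF$. Hence $\xi_h$ lies in the domain, and so does the coherent state $A\Omega$.

The shadow of $\supp h$ lies in a ball $B$ disjoint from a small ball $B'$ around the future endpoint of $\cW'$. The region $O=O^+(B')\cap\cW'$ is open and non-empty. The algebra $\cM=\cA(O)'$ contains both $A$ and $\cA(\cW)$, and $\Omega$ is cyclic and separating for it. Its Tomita operator therefore extends $T_\cW$, and we conclude that $T_\cW A\Omega=A^*\Omega$.

The adjoint of $T_\cW$ sends $Y\Omega$ to $Y^*\Omega$ for $Y\in\cA(\cW)'$. Thus $\ip{\Omega}{[A,Y]\Omega}=0$ for all such $Y$. Replace $Y$ by $C_1^*YC_2$ with $C_1,C_2\in\cA(O)$, which commute with $A$. This gives
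\begin{equation}
\ip{C_1\Omega}{[A,Y]\,C_2\Omega}=0 .
\end{equation}
By (A2), $[A,Y]=0$. Hence $A\in\cA(\cW)$.

{\bf Equality of in and out.} The time-reversed argument applies to $\phi_-(h)$. Using \eqref{eq:unique} with $\cM=\cA(\cW)$ then gives $\phi_+(h)=\phi_-(h)$. Test functions supported in static patches span all test functions, so Lemma 3 follows.

\medskip
For light particles, Lemma 3 explains why we kept only the slow falloff. If both falloffs gave canonical fields on both boundaries, there would be no scattering. For heavy particles there is no such choice, because the canonical fields always exist.

\medskip\noindent{\bf Theorem 2.} {\it Assume (A1)--(A4), and suppose $\rho$ has an atom at a heavy mass. Then the corresponding canonical in- and out-fields exist and coincide. They form a free field in its Hartle-Hawking state, localized in static patches of the full theory. In particular, the S-matrix of these particles is the identity.}

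\medskip
Existence is proved in appendix \ref{app:clt}, and the rest is Lemma 3. The heavy case is the borderline $\gamma=0$ of (P2). The sum of squared norms over cells now stays finite, and its effect is to produce the canonical commutator.

\section{Discussion}
\label{sec:disc}

We have shown that the exact spectrum decides whether a scalar field in global de Sitter space has an S-matrix. Light spectrum always gives finite amplitudes. Heavy spectrum either contains no normalizable particle or describes a free one. These statements answer the two questions left by \cite{MMS}. The threshold mass $M^2\ell^2=(D-1)^2/4$ is covered by neither theorem.

Our results also bear on the disagreement between \cite{MMS} and \cite{BEM} over the decay of light particles. With the exact asymptotic states constructed here, light particles are stable. This does not contradict the non-zero decay amplitude computed in \cite{MMS}, which is defined through ladder operators containing both falloffs. Lemma 3 does show that such operators cannot converge to canonical in- and out-fields in a theory that scatters.

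Similarly, the Minkowski S-matrix cannot be obtained from exact de Sitter particle states by taking $\ell\to\infty$ at fixed mass. The mass eventually becomes heavy, and Theorem 2 applies. In that regime the perturbative amplitudes of \cite{MMS,MP} are best read as describing long-lived resonances.

The main open problem is to prove $\cH_+=\cH_-$ in a non-solvable model. Weakly coupled $P(\phi)_2$ is the natural candidate. For that model we have shown that the S-matrix exists, but not that it is unitary or that it differs from the free one. Bounds on higher moments of $Z_\pm$ would also be valuable, since they would give all amplitudes of definite particle number. Finally, Theorem 1 makes no reference to spin. It will apply to other fields once their late-time one-particle states are shown to satisfy (P1) and (P2).

\appendix

\section{Canonical fields for heavy particles}
\label{app:clt}

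This appendix constructs the canonical out-field of Theorem 2. The in-field is obtained by reversing time in the argument.

\subsection{One-particle data and gates}

Let $M^2=d^2/4+\mu^2$ and work in a Poincar\'e chart. For complex $v\in C_c^\infty(\mathbb R^d)$, define $h_{i\mu}$ as in \S\ref{sec:one} with $v$ in place of $f$, and put $\psi(v)=E\Phi(\Re h_{i\mu})$. Up to normalization, this is the one-particle vector of the solution that behaves as $\Re(y^{d/2+i\mu}v)$. By \eqref{eq:heavyloc}, $\psi(v)\in\cK(B)$ when $\supp v\subset B$. Each $\xi_h$ whose shadow lies in the chart is of this form, with $v$ supported in the shadow.

Expanding $J_{i\mu}$ in Hankel functions gives the momentum-space wavefunction
\begin{equation}
\psi(v)(k)=a_1|k|^{-i\mu}\,\hat v(k)+a_2|k|^{i\mu}\,\overline{\hat v(-k)},\qquad|a_1/a_2|=e^{\pm\pi\mu}\ne1 .
\end{equation}
So $\psi$ extends to a bounded real-linear isomorphism from $L^2(\mathbb R^d)$ onto $\cH_1$.

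Choose $\chi$, supported in a ball $B_0$, whose integer translates sum to $1$. Put $e_1=\psi(\chi)$, $e_2=\psi(i\chi)$ and $\eps=r^{d/2}$. For $j\in\mathbb Z^d$, let $g_j$ be the isometry acting on the boundary as $x\mapsto r(x+j)$. Then
\begin{equation}
\xi_j:=\psi\big(v(rj)\,\chi(\cdot/r-j)\big)=\eps\,U(g_j)(c_{j1}e_1+c_{j2}e_2),
\end{equation}
where $c_{j1}+ic_{j2}=r^{i\mu}v(rj)$. There are $O(\eps^{-2})$ non-zero terms, and $\sum_j\xi_j\to\psi(v)$ as $r\to0$.

We need gates that improve on \eqref{eq:gate} by a factor $\eta\to0$. For $e=e_1$ or $e_2$, take a self-adjoint $X\in\cA(B_0)$ with $\|X\Omega-e\|\le\eps^2$. Let $P_t$ be its spectral projector onto $|X|>t$, so that $\|P_t\Omega\|\le\|P_tX\Omega\|/t$.

For $t=\eps^{-1/2}$, these projectors tend to zero on $\Omega$, and hence strongly. Therefore $\eta:=\eps^{1/2}+\|P_{\eps^{-1/2}}X\Omega\|$ tends to zero. The operator $x=\eps X(1-P_{\eta/\eps})$ satisfies
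\begin{equation}
\label{eq:gate2}
\|x\|\le\eta,\qquad\|x\Omega-\eps e\|\le2\eta\eps,\qquad|\ip{\Omega}{V(x\Omega-\eps e)}|\le2\eta\eps^2\|V\|
\end{equation}
for $V\in\cA(B_0)'$. The last bound follows from
\begin{equation}
|\ip{P_{\eta/\eps}\Omega}{VP_{\eta/\eps}X\Omega}|\le\eps\eta\|V\| .
\end{equation}
Call these two operators $x^{(1)}$ and $x^{(2)}$. Our gates are $x_j=U(g_j)(c_{j1}x^{(1)}+c_{j2}x^{(2)})U(g_j)^{-1}$, which depend linearly on $v$.

\subsection{The commutator term}

For a product $\cU(s)$ of a fixed number of circuits made from these gates at the same $r$, we claim that Lemma 2 becomes
\begin{equation}
\label{eq:master2}
\frac{d}{ds}\ip{\Omega}{C\,\cU\Omega}=i\ip{\Omega}{C\,\cU\xi}-2is\vartheta\ip{\Omega}{C\,\cU\Omega}+o(1),\qquad\vartheta=\sum_{a<b}\Im\ip{\xi_a}{\xi_b},
\end{equation}
uniformly for $0\le s\le1$. By locality, only overlapping pairs contribute to $\vartheta$.

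To prove this, commute $x_a$ to the right in each term of the derivative:
\begin{equation}
\cU_{<a}x_a\cU_{\ge a}=\cU x_a+i\sum_{b>a}\int_0^sdt\;\cU_{<b}\,e^{itx_b}[x_a,x_b]\,e^{i(s-t)x_b}\,\cU_{>b}.
\end{equation}
In the first term, factor $\cU=LV$ as in \S\ref{sec:circuits}. Equations \eqref{eq:LR} and \eqref{eq:gate2} give $\ip{\Omega}{C\,\cU x_a\Omega}=\ip{\Omega}{C\,\cU\xi_a}+O(\eta\eps^2)$.

In the remaining terms, factor the circuit around both $B_a$ and $B_b$. Since $x_bR\Omega=\xi_b+O(\eta\eps)$, and similarly on the left,
\begin{equation}
\ip{L^*\Omega}{CVx_ax_bR\Omega}=\ip{\xi_a}{CV\xi_b}+O(\eta\eps^2).
\end{equation}
Fix $\eta_0>0$ and choose bounded self-adjoint operators $Y^{(1)},Y^{(2)}\in\cA(B_0)$, independent of $r$, with $\|Y^{(i)}\Omega-e_i\|\le\eta_0$. Define $y_a$ like $x_a$, with $\eps Y^{(i)}$ in place of $x^{(i)}$. Using \eqref{eq:delete},
\begin{equation}
\ip{\xi_a}{CV\xi_b}=\ip{\Omega}{C\,\cU\,y_ay_b\Omega}+O(\eta_0\eps^2)+O_{\eta_0}(\eps^3).
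\end{equation}

Up to a common dilation, $\sum_{a<b}[y_a,y_b]\Omega$ is a sum of $O(\eps^{-2})$ lattice translates of finitely many fixed vectors, with weights $O(\eps^2)$. The Howe-Moore theorem \cite{HM} states that matrix elements of a unitary representation of $G$ without invariant vectors vanish at infinity. By (A4), it applies to the orthogonal complement of $\Omega$. The component of the sum in that complement therefore tends to zero in norm. Its component along $\Omega$ is $2i\vartheta+O(\eta_0)$. Letting $r\to0$ and then $\eta_0\to0$ proves \eqref{eq:master2}.

\subsection{Weyl relations}

Let $W_r(v)=e^{i\vartheta}\cU(1)$ for the circuit of $v$. If $v_1+\dots+v_n=0$, then \eqref{eq:master2} gives
\begin{equation}
\label{eq:words}
\ip{\Omega}{W_r(v_1)\cdots W_r(v_n)\Omega}\to\exp\Big(-i\sum_{k<l}\Im\ip{\psi(v_k)}{\psi(v_l)}\Big).
\end{equation}
The same holds if some factors $W_r(v)$ are replaced by $W_r(-v)^*$.

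We take the limit first in a larger space. Fix a free ultrafilter on a sequence $r\to0$. Let $\hat\cH$ be the Hilbert space of bounded families $(\zeta_r)$, with inner product the limit along the ultrafilter, modulo null vectors. It contains $\cH$ as the constant families, and the projector $\Pi$ onto $\cH$ is the weak limit. The families $\hat W(v)=(W_r(v))$ are unitary. By \eqref{eq:words}, they obey the Weyl relations on the subspace $\cF$ that they generate from $\Omega$.

Next we identify the generator $Z(v)$ on $\Omega$. Put $\psi=\psi(v)$ and $z_r(s)=\|(W_r(sv)-1)\Omega\|$. Equation \eqref{eq:master2} reads
\begin{equation}
\label{eq:int}
\ip{\Omega}{C(W_r(sv)-1)\Omega}=i\int_0^sdt\,\ip{\Omega}{CW_r(tv)\psi}+o(1).
\end{equation}
With $C=1$ and $\psi\perp\Omega$, it gives $z_r(s)^2\le2\|\psi\|\int_0^sz_r+o(1)$. Hence $z_r(s)\le s\|\psi\|+o(1)$.

The vectors $(\hat W(sv)-1)\Omega/is$ thus have norm at most $\|\psi\|$. By \eqref{eq:int}, their inner products with the dense set $\cA(B')\Omega\subset\cH$ tend to those of $\psi$ as $s\to0$. They must therefore converge to $\psi$ in norm. So $Z(v)\Omega=\psi(v)$, and by the argument following \eqref{eq:stein}, $\cF$ is the Fock space over $\cH_1$.

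\subsection{The Fock space lies in the original Hilbert space}

Let $v_1,\dots,v_n$ be supported in disjoint balls $B_1,\dots,B_n$. The operators $Z_k=Z(v_k)$ then commute. Put $Y=Z_1\cdots Z_{n-1}$, and suppose inductively that $\zeta=Y\Omega\in\cH$. Define
\begin{equation}
Y_t=\prod_{k<n}\frac{\hat W(tv_k)-1}{it},\qquad A_s=\Pi\,\frac{\hat W(sv_n)-1}{is}\Big|_{\cH}.
\end{equation}
The operator $A_s$ is a weak limit of elements of $\cA(B_n)$, so it belongs to $\cA(B_n)$. Acting on $\hat\cH$ as a constant family, it commutes with $Y_t$. For any finite-particle vector $\zeta'\in\cF$,
\begin{equation}
\ip{\zeta'}{A_s\zeta}=\lim_{t\to0}\ip{Y_t^*\zeta'}{A_s\Omega}=\ip{Y\zeta'}{A_s\Omega}.
\end{equation}
As $s\to0$, we have $A_s\zeta\to\Pi Z_n\zeta$ and $A_s\Omega\to Z_n\Omega$. Hence $\ip{\zeta'}{\Pi Z_n\zeta}=\ip{\zeta'}{Z_n\zeta}$. Choosing $\zeta'=Z_n\zeta$ shows that $\Pi$ preserves the norm of $Z_n\zeta$, so $Z_n\zeta\in\cH$.

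The $n$-particle component of this vector is the symmetrized product of the $\psi(v_k)$. Such products span a dense subspace of the $n$-particle space, because $\psi$ is an $L^2$ isomorphism and the diagonals have measure zero. Induction on $n$ gives $\cF\subset\cH$.

It follows that $W_r(v)\Omega$ and $W_r(v)^*\Omega$ converge in norm along the ultrafilter. Thus $W_r(v)$ converges strongly to a unitary in $\cA(B)$, for any ball $B\supset\supp v$. The Weyl relations and continuity in $s$ hold on $\Omega$. They hold on all of $\cH$ because any two compact supports in the chart lie in a common ball.

By \eqref{eq:unique}, the operators built in different charts agree. Any two sufficiently small balls lie in a common chart, so a partition of unity extends the Weyl operators to all smooth data on $\scI^+$. This is the canonical out-field, and the proof of Theorem 2 is complete.

\end{document}
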